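\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\HT}{{\mathcal{HT}}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\jac}{\operatorname{Jac}}
\newcommand{\Mustata}{Musta\c{t}\u{a}}

\begin{document}

\title{Where do log canonical thresholds accumulate?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subject of this note is the following question.

\begin{ques}
A holomorphic function $f(z_1,\dots,z_n)$ that vanishes at the origin has a
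critical exponent, beyond which $|f|^{-s}$ stops being square integrable near
the origin. Where do these exponents accumulate when $f$ varies and $n$ is
fixed?
\end{ques}

\begin{defn}\label{lct.defn}
For a holomorphic germ $f\neq 0$ with $f(0)=0$, the
{\it log canonical threshold} is
$$
c_0(f):=\sup\bigl\{s: |f|^{-s} \mbox{ is $L^2$ near } 0\in\C^n\bigr\}.
$$
Put $c_0(0):=0$. The thresholds of all $n$-variable germs vanishing at the
origin form a set $\HT_n$. Thus $\HT_0=\{0\}$, and $\HT_{n-1}\subset\HT_n$ by
Fubini's theorem.
\end{defn}

Koll\'ar conjectured in \cite{k-pairs} that the answer is
$\HT_{n-1}\setminus\{1\}$. De~Fernex and \Mustata\ \cite{dfm} proved this for
limits of decreasing sequences. Using the existence of minimal models
\cite{bchm}, Koll\'ar then showed that the answer is either
$\HT_{n-1}\setminus\{1\}$ or $\HT_{n-1}$ \cite[Thm.7]{kol}. De~Fernex, Ein and
\Mustata\ \cite{dfem} replaced minimal models by the connectedness theorem,
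a consequence of Kawamata--Viehweg vanishing. They also proved Shokurov's
ascending chain condition for $\HT_n$, which rules out the value $1$.
Their proof, surveyed in \cite{tot, impanga}, is the simplest earlier one
that we know. Singular ambient spaces are treated in \cite{hmx}.

We give a shorter proof, which uses no vanishing or connectedness theorem, no
inversion of adjunction and no minimal models. Besides the basic formalism of
log resolutions, we quote \Mustata's formula for the threshold of an ideal in
terms of jets \cite{mus}, already an ingredient of \cite{dfm}. The hard step of
the earlier proofs is replaced by the convexity of a sequence of numbers, and
convexity comes from the Chinese remainder theorem.

The overall plan is to pass to a limiting power series and then to localize
it. This plan is due to \cite{dfm, kol}. Section \ref{comments.sec} compares
the proofs.

\section{Main results}

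We prove the theorem of \cite{kol} in the sharp form obtained in \cite{dfem}.

\begin{thm}\label{main.thm}
For $n\geq 1$, a real number is an accumulation point of $\HT_n$ iff it
belongs to $\HT_{n-1}\setminus\{1\}$. Moreover, $\HT_n$ contains no infinite
strictly increasing sequence.
\end{thm}

Let $\m\subset\C[[z_1,\dots,z_n]]$ be the maximal ideal. Thresholds make sense
for formal power series and for ideals; see (\ref{basic.say}). To $f\in\m$ we
attach the sequence
$$
L_f(N):=N\cdot c_0\bigl((f)+\m^N\bigr),\qquad N=1,2,\dots
$$
Its $N$th term depends only on $f$ modulo $\m^N$. The key point is that two
consecutive terms bound $c_0(f)$ from both sides.

\begin{thm}\label{key.thm}
For every $f\in\m\subset\C[[z_1,\dots,z_n]]$ and every $N\geq 2$,
$$
L_f(N)-L_f(N-1)\ \leq\ c_0(f)\ \leq\ \frac{L_f(N)}{N}.
$$
\end{thm}

\begin{say}[An example]
Take $f_i=x^2+y^i$ with $i\geq 2$, and $F=x^2$. Then
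$$
L_{f_i}(N)=\tfrac12N+1 \ \mbox{ for } 2\leq N\leq i,\qquad
L_{f_i}(N)=\bigl(\tfrac12+\tfrac1i\bigr)N \ \mbox{ for } N\geq i.
$$
These sequences are eventually linear with slope $c_0(f_i)$, each of their
terms stabilizes to $L_F(N)$ as $i\to\infty$, and they are convex. The general
forms of these three observations are (\ref{linear.prop}), (\ref{limit.prop})
and (\ref{convex.prop}). They are proved independently of each other and
combined in Section \ref{proofs.sec}.
\end{say}

\section{Computing $L_f(N)$ on a resolution}

\begin{say}[Thresholds and divisors]\label{basic.say}
Let $(R,\m)$ be an excellent regular local ring of positive dimension that
contains $\Q$. The examples we need are rings of formal or convergent power
series, and localizations of these and of polynomial rings.

A {\it divisor over $R$} is a prime divisor $E$ on a regular scheme $Y$ with a
proper birational morphism $\pi:Y\to\spec R$. Its {\it center} is $\pi(E)$ and
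its {\it log discrepancy} is $A(E):=1+\mult_E\jac\pi$. For a nonzero ideal
$I\subset\m$ set
$$
c_0(I):=\inf_E\frac{A(E)}{\mult_E I}.
$$
A divisor that attains the infimum {\it computes} $c_0(I)$. With $c_0(0):=0$,
this defines $c_0(f)$ and $L_f(N)$ for every $f\in\m$. We use four standard
facts.
\begin{enumerate}
\item $I$ has a {\it log resolution}: a morphism $\pi$ as above such that
$I\mathcal O_Y$ and $\jac\pi$ define divisors supported on a simple normal
crossing divisor $\sum E_j$. On any log resolution, one of the $E_j$ computes
$c_0(I)$. See \cite{tem} and \cite[Sec.2]{dfm}.
\item Completing $R$ does not change $c_0(I)$. The threshold at the origin of
an ideal of $k[z_1,\dots,z_n]$ is not changed by extending the field $k$
\cite[2.7, 2.9]{dfm}.
\item For a holomorphic germ $f$ we recover (\ref{lct.defn}), by changing
variables in the integral on a log resolution; see \cite{ati} and
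\cite[1.7]{dk}.
\item Given $\sum E_j$ as in (1), let $\Sigma$ be the set of real vectors
$w=(w_j)$ with $w_j\geq 0$ such that the $E_j$ with $w_j>0$ have a common
point. It is a finite union of orthants. For any divisor $E$ over $R$, the
orders $w_j$ along $E$ of local equations of the $E_j$ form a vector of
$\Sigma$, and $A(E)\geq\sum w_jA(E_j)$. Conversely, by a weighted blow-up,
every primitive integral vector of $\Sigma$ comes from a divisor $E$ for which
equality holds. See \cite[Secs.3, 5]{jm}.
\end{enumerate}
If $0\neq f\in\m$ then $c_0(f)>0$ by (1), and $c_0(f)\leq 1$ since a component
of $(f=0)$ has log discrepancy $1$.

We have $\mult_E\bigl((f)+\m^N\bigr)=\min\{\mult_Ef,\,N\mult_E\m\}$, and
therefore
$$
L_f(N)\geq c_0(f)N.
\eqno{(\ref{basic.say}.5)}
$$
If $c_0(f)$ is computed by a divisor $E$ whose center is the closed point,
then $\mult_E\m\geq 1$, so the same formula gives
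$$
L_f(N)=c_0(f)N \qtq{for} N\geq\mult_Ef.
\eqno{(\ref{basic.say}.6)}
$$
\end{say}

The next result refines the convergence $L_f(N)/N\to c_0(f)$ of
\cite[2.5]{dfm}. The computation is modeled on the one for monomial ideals
\cite{how}.

\begin{prop}\label{linear.prop}
For every $f\in\m\subset\C[[z_1,\dots,z_n]]$ there is a $\tau\geq 0$ such that
$$
L_f(N)=c_0(f)N+\tau \qtq{for} N\gg 1.
$$
\end{prop}

Proof. If $f=0$ then $L_f(N)=n$ for all $N$. Otherwise take a log resolution of
$f\cdot\m$, and let $a,b,k$ be the vectors with entries
$$
a_j:=\mult_{E_j}f,\qquad b_j:=\mult_{E_j}\m,\qquad k_j:=A(E_j).
$$
If a divisor $E$ gives the vector $w\in\Sigma$, then $\mult_Ef=a\cdot w$ and
$\mult_E\m=b\cdot w$. Rational vectors are dense in $\Sigma$, so
(\ref{basic.say}.4) and rescaling show that
$$
L_f(N)=\inf_{0\neq w\in\Sigma}\frac{k\cdot w}{\min\{a\cdot w/N,\ b\cdot w\}}
=\min\bigl\{k\cdot w: w\in\Sigma,\ a\cdot w\geq N,\ b\cdot w\geq 1\bigr\}.
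$$
View the last expression as a function of $N\in\R$. The region on or above its
graph is the projection to the $(N,\ell)$-plane of
$$
\bigl\{(w,N,\ell): w\in\Sigma,\ a\cdot w\geq N,\ b\cdot w\geq 1,\
k\cdot w\leq\ell\bigr\},
$$
so it is a finite union of polyhedra. Thus the function is piecewise linear
with finitely many pieces, and $L_f(N)=\sigma N+\tau$ for $N\gg 1$.

To find the slope, say that $E_1$ computes $c_0(f)$. Its center is closed,
hence contains the closed point. So $E_1$ meets some $E_j$ with $b_j\geq 1$,
where $j=1$ is allowed. Writing $e_j$ for the standard basis vectors and
taking $w=(N/a_1)e_1+e_j$, we get $L_f(N)\leq c_0(f)N+k_j$. Together with
(\ref{basic.say}.5), this gives $\sigma=c_0(f)$ and $\tau\geq 0$. \qed

\section{Limits of power series}

We need a limit that remembers only the numbers $L_f(N)$. This is less than
what the ultraproducts of \cite{dfm} or the generic limits of \cite{kol}
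provide, and it follows from the well known countable compactness of
constructible conditions over $\C$; compare \cite[Sec.5]{dfm}.

\begin{prop}\label{limit.prop}
Let $f_i\in\m\subset\C[[z_1,\dots,z_n]]$ be any sequence. After passing to a
subsequence, there is an $F\in\m$ such that, for each fixed $N$,
$$
L_{f_i}(N)=L_F(N)\qtq{for} i\gg 1.
$$
\end{prop}

Proof. By (\ref{constr.lem}) below and a diagonal argument, we may assume that
$L_{f_i}(N)$ has a constant value $\ell_N$ for $i\geq N$. Regard the
coefficients of $F$ as unknowns. Again by (\ref{constr.lem}), $L_F(N)=\ell_N$
is a constructible condition on finitely many of them.

A constructible set is a finite union of sets $(g_1=\cdots=g_r=0,\ h\neq 0)$.
Replacing each $h\neq 0$ by $uh=1$ exhibits it as the projection of a closed
algebraic set. So, with one extra unknown $u_N$ for each $N$, we have to solve
a system of polynomial equations in countably many unknowns.

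Every finite subsystem has a solution, with $F=f_i$ for some large $i$. Hence
all the equations lie in a maximal ideal of the polynomial ring. Its residue
field has at most countable dimension over $\C$. It therefore equals $\C$,
because a transcendental element $x$ would give uncountably many linearly
independent elements $1/(x-\alpha)$, $\alpha\in\C$. The residues of the
unknowns solve the system. \qed

\medskip

The following lemma and its proof are standard; see for instance
\cite[Sec.1.3]{impanga}.

\begin{lem}\label{constr.lem}
For fixed $N$, the function $f\mapsto L_f(N)$ on the affine space $\m/\m^N$
takes finitely many values, and its level sets are constructible.
\end{lem}

Proof. By Noetherian induction, it suffices to show that the function is
constant on a dense open subset of any smooth, irreducible, locally closed
$S\subset\m/\m^N$. The ideals $(f)+\m^N$ for $f\in S$ are the restrictions of
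one ideal on $S\times\C^n$. Take a log resolution $Y\to S\times\C^n$ of it that
is an isomorphism outside $S\times\{0\}$. By generic smoothness, after
shrinking $S$, the variety $Y$, the $E_j$ and all their nonempty intersections
are smooth and surjective over $S$. The fiber over any $f\in S$ is then a log
resolution of $(f)+\m^N$, whose multiplicities and log discrepancies do not
depend on $f$. Now apply (\ref{basic.say}.1). \qed

\section{Jets and convexity}

\begin{say}[\Mustata's formula]\label{jet.say}
Let $I\subset\C[z_1,\dots,z_n]$ be an ideal whose zero set is the origin. By
\cite[Cor.3.4]{mus}, for every sufficiently divisible $p\geq 1$, the set
$$
\bigl\{\gamma\in(\C[t]/(t^p))^n: h(\gamma)=0 \mbox{ for all } h\in I\bigr\}
$$
has codimension $p\cdot c_0(I)$ in the affine space $(\C[t]/(t^p))^n=\C^{np}$.

Fix a polynomial $f$ with $f(0)=0$. For integers $p\geq q\geq 1$ define the
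closed set
$$
W(p,q):=\bigl\{\gamma\in(\C[t]/(t^p))^n:
t^q\mid\gamma,\ \ f(\gamma)=0\bigr\}\subset\C^{np}.
$$
All monomials of degree $N$ in $\gamma$ vanish modulo $t^{Nq}$ iff
$t^q\mid\gamma$. So the formula, applied to $I=(f)+\m^N$, says that
$$
\codim W(Nq,q)=q\cdot L_f(N)\qtq{for sufficiently divisible $q$.}
\eqno{(\ref{jet.say}.1)}
$$
\end{say}

\begin{prop}\label{convex.prop}
For every $f\in\m\subset\C[[z_1,\dots,z_n]]$ and every $N\geq 2$,
$$
2L_f(N)\leq L_f(N-1)+L_f(N+1).
$$
\end{prop}

Proof. The three numbers depend only on $f$ modulo $\m^{N+1}$, so we may assume
that $f$ is a polynomial. By (\ref{basic.say}.2) they can be computed in the
polynomial ring. Lemma \ref{collide.lem} gives
$$
\codim W(2Nq,2q)\leq\codim W\bigl((N-1)q,q\bigr)+\codim W\bigl((N+1)q,q\bigr).
$$
Take $q$ sufficiently divisible, use (\ref{jet.say}.1) and divide by $q$. \qed

\begin{lem}\label{collide.lem}
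For $p\geq q\geq 1$ and $p'\geq q'\geq 1$,
$$
\codim W(p+p',q+q')\leq\codim W(p,q)+\codim W(p',q').
$$
\end{lem}

Proof. The ambient dimensions add up, so we must show that
$$
\dim W(p+p',q+q')\geq d:=\dim W(p,q)+\dim W(p',q').
$$
We place one jet at $t=0$, another at $t=s$, and let $s$ tend to $0$. Let $V$
be the space of $n$-tuples of polynomials in $t$ of degree $<p+p'$, and set
$$
Z:=\bigl\{(s,\gamma)\in\C\times V:\
t^q(t-s)^{q'}\mid\gamma,\ \ t^p(t-s)^{p'}\mid f(\gamma)\bigr\}.
$$
This set is Zariski closed, since the remainder of division by a monic
polynomial depends polynomially on all the coefficients. It contains the line
$\C\times\{0\}$ because $f(0)=0$. Let $Z_s\subset V$ be its fiber over
$s\in\C$. Then
$$
Z_0=W(p+p',q+q').
$$
For $s\neq 0$, the Chinese remainder theorem gives a linear isomorphism
$$
V\cong\bigl(\C[t]/(t^p)\bigr)^n\times\bigl(\C[t]/((t-s)^{p'})\bigr)^n.
$$
With $t-s$ as the variable in the second factor, it identifies $Z_s$ with
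$W(p,q)\times W(p',q')$.

The connected group $\C^*$ acts on $W(p,q)$ by
$\gamma(t)\mapsto\gamma(\lambda t)$, so it preserves each irreducible
component. Since $q\geq 1$, we have $\gamma(\lambda t)\to 0$ as $\lambda\to 0$.
Thus every component of $W(p,q)$ contains $0$, and likewise for $W(p',q')$.
Consequently $Z_s$ has local dimension $d$ at $\gamma=0$ for every $s\neq 0$.

The local dimension of the fibers of a morphism is upper semicontinuous on the
source \cite[13.1.3]{ega}. Applying this to $Z\to\C$ along the line
$\C\times\{0\}$, we get $\dim Z_0\geq d$. \qed

\section{Proofs}\label{proofs.sec}

\begin{say}[Proof of (\ref{key.thm})]
The differences $L_f(N)-L_f(N-1)$ are nondecreasing by (\ref{convex.prop}), and
they equal $c_0(f)$ for $N\gg 1$ by (\ref{linear.prop}). This gives the first
inequality. The second is (\ref{basic.say}.5). \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
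Let $f_i$ be $n$-variable holomorphic germs vanishing at the origin, whose
thresholds are pairwise distinct and converge to $c$. Pass to a subsequence and
choose $F$ as in (\ref{limit.prop}). By (\ref{linear.prop}), there are $N_0$
and $\tau\geq 0$ such that $L_F(N)=c_0(F)N+\tau$ for $N\geq N_0$.

Fix any $N>N_0$. For $i\gg 1$ the sequences $L_{f_i}$ and $L_F$ agree at $N-1$
and at $N$. Thus (\ref{key.thm}), applied to $f_i$, reads
$$
c_0(F)\ \leq\ c_0(f_i)\ \leq\ c_0(F)+\frac{\tau}{N}\qtq{for} i\gg 1.
\eqno{(\ref{main.pf}.1)}
$$
Letting first $i$ and then $N$ go to infinity, we see that $c=c_0(F)$.

Since the $c_0(f_i)$ are distinct, (\ref{main.pf}.1) has two further
consequences. The first is that $c<c_0(f_i)\leq 1$ for $i\gg 1$. Hence
$c\neq 1$, and the original sequence was not increasing. As $\HT_n$ is bounded,
this proves the last assertion of the theorem.

The second is that $\tau>0$. If $F=0$ then $c=0\in\HT_{n-1}$. Otherwise some
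divisor computes $c_0(F)$, and by (\ref{basic.say}.6) its center is not the
origin. Then $c\in\HT_{n-1}$ by (\ref{localize.lem}) below. Thus all
accumulation points of $\HT_n$ lie in $\HT_{n-1}\setminus\{1\}$.

For the converse we use the usual examples, as in \cite[8.21]{k-pairs}. Let
$f(z_1,\dots,z_{n-1})$ have threshold $c<1$ and set $g_m:=f+z_n^m$ for
$m\geq 2$. Viewing $f$ as a function of $n$ variables, we get from
(\ref{basic.say}.5) and (\ref{linear.prop}) that
$$
c_0(g_m)\leq L_{g_m}(m)/m=L_f(m)/m\longrightarrow c.
$$
It remains to check that $c_0(g_m)>c$. If $f=0$ then $c_0(g_m)=1/m$. Otherwise
$0<c<1$, so there is an $s$ with
$\max\{c,\frac1m\}<s<\min\{1,c+\frac1m\}$. For $u\neq 0$, rescaling $y$ gives
$$
\int_{\C}|u+y^m|^{-2s}\,dV(y)=|u|^{-2(s-1/m)}\int_{\C}|1+y^m|^{-2s}\,dV(y).
$$
The last integral is finite because $\frac1m<s<1$. Put $u=f$ and integrate
over the other variables. Since $s-\frac1m<c$, we find that $|g_m|^{-s}$ is
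$L^2$ near the origin. Hence $c_0(g_m)\geq s>c$. \qed
\end{say}

The remaining lemma is the localization step of \cite[2.11]{dfm} and
\cite{kol}. We use (\ref{key.thm}) to return from power series to polynomials.

\begin{lem}\label{localize.lem}
Let $0\neq F\in\m\subset R:=\C[[z_1,\dots,z_n]]$. If $c:=c_0(F)$ is computed by
a divisor $E$ whose center is not the origin, then $c\in\HT_{n-1}$.
\end{lem}

Proof. Let $P\subset R$ be the prime ideal of the center. It contains $F$, and
$r:=\dim R_P$ satisfies $1\leq r<n$. A log resolution of $F$ stays one after
localizing at $P$, so the threshold of $F$ in $R_P$ is at least $c$. The
divisor $E$ survives, and its center becomes the closed point. Thus the
threshold is still $c$ and, by (\ref{basic.say}.6), for some $N\geq 2$ we have
$$
L_F(N-1)=c(N-1)\qtq{and} L_F(N)=cN,
\eqno{(\ref{localize.lem}.1)}
$$
where $L_F$ is now computed in $R_P$.

By Cohen's structure theorem, the completion of $R_P$ is
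$K[[y_1,\dots,y_r]]$ for a field $K$ of characteristic $0$. Discard the terms
of degree $\geq N$ from the image of $F$ in this ring. The remaining
coefficients generate a finitely generated extension of $\Q$, which we embed
into $\C$. This produces a polynomial $g\in\C[y_1,\dots,y_r]$ with $g(0)=0$.
By (\ref{basic.say}.2), the equalities (\ref{localize.lem}.1) hold for $L_g$
as well. Both bounds in (\ref{key.thm}) then equal $c$, so
$c=c_0(g)\in\HT_r\subset\HT_{n-1}$. \qed

\section{Comments on the earlier proofs}\label{comments.sec}

\begin{say}[What (\ref{key.thm}) replaces]
The proofs in \cite{kol, dfem} rest on two separate results about truncating a
power series. Neither was used above, and both follow from (\ref{key.thm}).

The first is uniform approximation: if $f\equiv g$ modulo $\m^N$, then
$|c_0(f)-c_0(g)|\leq n/N$. Indeed, $L_f(1)=n$, so summing the lower bounds in
(\ref{key.thm}) gives
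$$
0\leq L_f(N)/N-c_0(f)\leq n/N,
$$
and the same holds for $g$.

The second is $\m$-adic semicontinuity \cite[Thm.32]{kol}: if $c_0(f)$ is
computed by a divisor $E$ centered at the origin and
$\mult_0(g-f)>\mult_Ef$, then $c_0(g)=c_0(f)$. This is where \cite{kol} needs
minimal models and \cite{dfem} needs connectedness. To deduce it, apply
(\ref{key.thm}) to $g$ with $N=\mult_Ef+1$. By (\ref{basic.say}.6), both bounds
equal $c_0(f)$. (The version in \cite{dfem} is more general; it allows singular
ambient spaces and arbitrary centers.)

The bounds in (\ref{key.thm}) are numerical, so no divisor has to be carried
from the limit $F$ back to the $f_i$. That is why (\ref{limit.prop}) can
replace generic limits. The bounds also hold wherever the computing divisor is
centered, so the ascending chain condition needs no separate argument. The
constant $\tau$ takes over the role of the auxiliary power of $\m$ used for
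that purpose in \cite{dfem}.
\end{say}

\begin{say}[Sources of the convexity argument]
Combining the $\C^*$-action on jets with semicontinuity of fiber dimension is
\Mustata's method for studying thresholds in families \cite[Sec.2]{mus}. In
(\ref{collide.lem}) the function stays fixed and the base points of the jets
move instead. This degeneration is the factorization structure of jet spaces,
familiar from \cite{bd}.

Proposition \ref{convex.prop} can also be derived from the summation theorem
for multiplier ideals \cite{tak, jomi}, which gives
$$
L_f(N)=\max\bigl\{\lambda N+\mu:\ \lambda,\mu\geq 0,\
f^{\lambda}\m^{\mu}\mbox{ is log canonical at } 0\bigr\}
$$
for a nonzero polynomial $f$. Libgober and \Mustata\ \cite{lm} consider the
polygon of these pairs $(\lambda,\mu)$, and apply the summation theorem to
ideals $I+\m^N$ to obtain uniform approximation. That theorem relies on
vanishing theorems or on reduction to positive characteristic, and
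(\ref{collide.lem}) avoids both.
\end{say}

\begin{thebibliography}{BCHM10}

\bibitem[Ati70]{ati} M.~F. Atiyah, \emph{Resolution of singularities and
division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem[BD04]{bd} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras},
Amer. Math. Soc. Colloq. Publ. \textbf{51}, 2004.

\bibitem[BCHM10]{bchm} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[dFEM10]{dfem} T.~de~Fernex, L.~Ein and M.~\Mustata,
\emph{Shokurov's ACC conjecture for log canonical thresholds on smooth
varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem[dFM09]{dfm} T.~de~Fernex and M.~\Mustata, \emph{Limits of log
canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009),
491--515.

\bibitem[DK01]{dk} J.-P. Demailly and J.~Koll\'ar, \emph{Semi-continuity of
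complex singularity exponents and K\"ahler--Einstein metrics on Fano
orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{34} (2001), 525--556.

\bibitem[Gro66]{ega} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[HMX14]{hmx} C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log
canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[How01]{how} J.~Howald, \emph{Multiplier ideals of monomial ideals},
Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[JM12]{jm} M.~Jonsson and M.~\Mustata, \emph{Valuations and asymptotic
invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012),
2145--2209.

\bibitem[JMi08]{jomi} S.-Y. Jow and E.~Miller, \emph{Multiplier ideals of sums
via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

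\bibitem[Kol97]{k-pairs} J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic
geometry---Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 1,
Amer. Math. Soc., 1997, 221--287.

\bibitem[Kol08]{kol} J.~Koll\'ar, \emph{Which powers of holomorphic functions
are integrable?}, arXiv:0805.0756.

\bibitem[LM11]{lm} A.~Libgober and M.~\Mustata, \emph{Sequences of
LCT-polytopes}, Math. Res. Lett. \textbf{18} (2011), 733--746.

\bibitem[Mus02]{mus} M.~\Mustata, \emph{Singularities of pairs via jet
schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[Mus11]{impanga} M.~\Mustata, \emph{IMPANGA lecture notes on log
canonical thresholds}, arXiv:1107.2676.

\bibitem[Tak06]{tak} S.~Takagi, \emph{Formulas for multiplier ideals on
singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Tem08]{tem} M.~Temkin, \emph{Desingularization of quasi-excellent
schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

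\bibitem[Tot10]{tot} B.~Totaro, \emph{The ACC conjecture for log canonical
thresholds (after de~Fernex, Ein, \Mustata, Koll\'ar)}, S\'eminaire Bourbaki,
Exp. 1025, 2010.

\end{thebibliography}

\end{document}
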